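# A Mazur–Ulam theorem for algebras of locally measurable operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $LS(M)$ be the algebra of locally measurable operators affiliated with a von Neumann algebra $M$, equipped with Yeadon's $F$-norm. Huang, Kudaybergenov and Yan described the complex-linear surjective isometries between such algebras. We remove the linearity hypothesis. Every distance-preserving surjection $LS(M)\to LS(N)$ has the form $x\mapsto y_0+w(zJ(x)+(1-z)J(x)^*)$, where $w$ is unitary, $z$ is a central projection and $J$ is a Jordan $*$-isomorphism. The same formula holds for local isometries defined on connected open sets. The algebras may be of any type, and their centres may have atoms.

## 1. Introduction

Let $M$ be a von Neumann algebra whose centre is identified with $L_\infty(\Omega,\mu)$, where $\mu$ is a probability measure. Let $D$ be a dimension function on the projection lattice $P(M)$. For $x\in LS(M)$ and $s\ge0$, write $e_s(x)$ for the spectral projection of $|x|$ corresponding to $(s,\infty)$. Yeadon's $F$-norm [13]

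$$\|x\|=\inf_{t>0}\max\{t,\ \mu[D(e_t(x))>t]\}\tag{1.1}$$

metrizes the local measure topology. We write $\|\cdot\|_\infty$ for the operator norm. Let $N$ be a second such algebra, with its own measure and dimension function.

### Previous results

The best previous result is due to Huang, Kudaybergenov and Yan [5, Theorem 1.1], and extends Kadison's theorem [6]:

> A complex-linear bijection $\Phi:LS(M)\to LS(N)$ is isometric if and only if $\Phi=wJ$, where $w\in N$ is unitary and $J$ is a Jordan $*$-isomorphism such that $(\mu_M,D_M)$ and $(\mu_N,D_N\circ J)$ define the same $F$-norm.

For linear isometries of other $F$-normed algebras of measurable operators, see [4] and its references.

For normed spaces, the Mazur–Ulam theorem [9] makes a linearity hypothesis unnecessary, and Mankiewicz [8] proved a local version. Extensions to metric linear spaces are known under additional assumptions. Examples are local boundedness together with concavity of the $F$-norm [10], and an inequality $\|2x\|\ge c\|x\|$ with $c>1$ [14]; see also [11, 12]. Both assumptions fail, even near $0$, whenever $M$ has nonzero projections of arbitrarily small $F$-norm, because every ball then contains a whole line. This happens, for instance, in every algebra of type II and every algebra with infinite-dimensional centre.

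### New results

In this paper an *isometry* is any distance-preserving map. A map $L:LS(M)\to LS(N)$ is called *standard* if

$$L(x)=w\big(zJ(x)+(1-z)J(x)^*\big),\tag{1.2}$$

where $w\in N$ is unitary, $z\in N$ is a central projection, and $J$ is a Jordan $*$-isomorphism of $M$ onto $N$, extended canonically to $LS(M)$.

**Theorem A.** *A map $\Phi:LS(M)\to LS(N)$ is a surjective isometry if and only if $\Phi=\Phi(0)+L$, where $L$ is standard and $\|J(p)\|=\|p\|$ for every $p\in P(M)$. In particular, every surjective isometry is real affine.*

The theorem of [5] is the case $\Phi(0)=0$, $z=1$.

Call a map a *local isometry* if every point of its domain has an open neighbourhood that is mapped isometrically onto an open set.

**Theorem B.** *Let $O\subset LS(M)$ be nonempty, open and connected. A map $\Phi:O\to LS(N)$ is a local isometry if and only if it is the restriction of a map $y_0+L$, where $y_0\in LS(N)$, $L$ is standard, and for some $\delta>0$*

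$$\min\{\|J(p)\|,\delta\}=\min\{\|p\|,\delta\}\qquad(p\in P(M)).$$

*This extension is unique. It is a surjective isometry if $M$ has atomless centre and no type I summand, or if $M$ is a factor of type II or III.*

Thus an arbitrarily small ball of $LS(M)$, regarded only as a metric space, determines $M$ up to Jordan $*$-isomorphism. The metric also determines the addition, in the following strong sense.

**Theorem C.** *Let $G$ be any abelian group with a translation-invariant metric. Every surjective isometry $\Phi:LS(M)\to G$ with $\Phi(0)=0$ is additive.*

The proofs also cover the algebra $S(M,\tau)$ of $\tau$-measurable operators with the Ky Fan $F$-norm $\inf\{t>0:\tau(e_t(x))\le t\}$; see Remark 5.2.

### The method

The proof in [5] recovers the operator norm as $\lim_{\lambda\downarrow0}\|\lambda x\|/\lambda$, and so it needs $\Phi$ to respect scalar multiplication. Passing to the length metric does not help. For the Ky Fan metric on $L_0[0,1]$, both $t\mapsto t1$ and $t\mapsto\chi_{[0,t]}$ are geodesics from $0$ to $1$, and the second is nowhere continuous in operator norm.

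An element has $F$-norm at most $t$ exactly when it is the sum of an operator of norm at most $t$ and an operator of "rank" at most $t$. We must show that an isometry cannot mix these two kinds of smallness. There are three steps.

1. If $b$ has small rank, then all multiples of $b$ are small. Conjugating the translation by $b$ with $\Phi$ gives an isometry whose powers all stay close to the identity. Section 3 shows that such an isometry moves points by elements of approximately small rank.
2. Subdividing $b$ turns this into an exact rank inequality (Lemma 4.1).
3. The rank inequality for $\Phi^{-1}$ forces $\Phi$ to be contractive in operator norm (Lemma 4.3).

After that, the theorems for normed spaces apply.

## 2. Preliminaries

We use the comparison theory of projections [7] and the basic theory of $LS(M)$ [1, 13]. The left and right supports of $x$ are denoted by $l(x)$ and $r(x)$. They are equivalent projections.

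### 2.1. Gauges

A *gauge* on a von Neumann algebra $M$ is a function $\rho:P(M)\to[0,\infty]$ such that:

- $\rho(p)=0$ if and only if $p=0$;
- $p\precsim q$ implies $\rho(p)\le\rho(q)$;
- $\rho(p+q)\le\rho(p)+\rho(q)$ whenever $pq=0$;
- $p_n\uparrow p$ implies $\rho(p_n)\uparrow\rho(p)$.

Since $p\vee q-p\precsim q$, we have $\rho(p\vee q)\le\rho(p)+\rho(q)$ for all $p,q$. Define the *rank* of $x\in LS(M)$ by $\rho(x)=\rho(r(x))=\rho(l(x))$. Then

$$\rho(x+y)\le\rho(x)+\rho(y),\qquad \rho(xy)\le\min\{\rho(x),\rho(y)\}.$$

For $s,t\ge0$ put

$$U_s=\{a\in M:\|a\|_\infty\le s\},\qquad R_t=\{b\in LS(M):\rho(b)\le t\},\qquad V(s,t)=U_s+R_t.$$

For $a,b\in M$ we have

$$V(s,t)+V(s',t')\subset V(s+s',t+t'),\qquad aV(s,t)b\subset V(\|a\|_\infty\|b\|_\infty s,\,t).$$

**Lemma 2.1.** *We have $x\in V(s,t)$ if and only if $\rho(e_s(x))\le t$. The function $s\mapsto\rho(e_s(x))$ is nonincreasing and right-continuous, and its value at $0$ is $\rho(x)$.*

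*Proof.* If $\rho(e_s(x))\le t$, write $x=x(1-e_s(x))+xe_s(x)$.

Conversely, let $x=a+b$ with $a\in U_s$ and $b\in R_t$, and put $f=e_s(x)\wedge(1-r(b))$. Then $xf=af\in U_s$. A unit vector $\xi$ in the range of $f$ would satisfy $\|x\xi\|>s$, so $f=0$. Hence $e_s(x)\precsim r(b)$.

The last assertion holds because $e_{s'}(x)\uparrow e_s(x)$ as $s'\downarrow s$, and $e_0(x)=r(x)$. ∎

Define

$$L_0(M,\rho)=\{x\in LS(M):\lim_{s\to\infty}\rho(e_s(x))=0\}=\bigcap_{t>0}(M+R_t),$$

and on this space put $\|x\|=\inf\{t>0:\rho(e_t(x))\le t\}$. Lemma 2.1 gives

$$\|x\|\le t\iff x\in V(t,t).\tag{2.1}$$

It follows that $L_0(M,\rho)$ is an $M$-bimodule, that $\|\cdot\|$ is an $F$-norm on it, and that $M$ is dense. Multiplication by contractions does not increase the $F$-norm. Moreover,

$$\|x\|\le\min\{\|x\|_\infty,\rho(x)\},\qquad \|sp\|=\min\{s,\rho(p)\}\quad(s>0,\ p\in P(M)).\tag{2.2}$$

A projection $q$ is *divisible* if $\rho(q)<\infty$ and, for every $m\ge1$, it is a sum of $m$ orthogonal projections of gauge at most $\rho(q)/m$. A gauge is *admissible* if it has the following two properties.

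**(A1)** For every $\eta>0$ there is $\theta>0$ such that the convex hull of $U_1\cap R_\theta$ lies in $V(\eta,\eta)$.

**(A2)** There are orthogonal central projections $z_i$ with sum $1$, and numbers $t_i>0$, such that every projection $q\le z_i$ with $\rho(q)\le t_i$ is divisible.

### 2.2. Yeadon's $F$-norm comes from an admissible gauge

Recall that $D$ takes values in the measurable functions $\Omega\to[0,\infty]$. It is faithful, normal, additive on orthogonal projections and invariant under equivalence. It satisfies $D(\chi_Ap)=\chi_AD(p)$, and $D(p)$ is finite a.e. exactly when $p$ is finite. On the semifinite summand, $D$ is the restriction of an extended centre-valued trace $T$ [1, Theorems 1.11.2 and 1.11.13].

**Proposition 2.2.** *The function $\rho(p)=\inf\{t>0:\mu[D(p)>t]\le t\}$ is an admissible gauge. We have $L_0(M,\rho)=LS(M)$, the associated $F$-norm is (1.1), and $\|p\|=\rho(p)$ for projections. If $M$ has atomless centre and no type I summand, then every projection is divisible.*

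*Proof.* By right-continuity of distribution functions,

$$\rho(p)\le t\iff\mu[D(p)>t]\le t.\tag{2.3}$$

The gauge axioms follow from (2.3) and the properties of $D$. For subadditivity, use $[f+g>s+t]\subset[f>s]\cup[g>t]$.

If $x\in LS(M)$, there are central projections increasing to $1$, on each of which $e_s(x)$ is finite for large $s$. Hence $D(e_s(x))\to0$ a.e. as $s\to\infty$, and so $x\in L_0(M,\rho)$. The function $t\mapsto\mu[D(e_t(x))>t]$ is nonincreasing, so (2.3) identifies the $F$-norm with (1.1). Since $\rho\le1$, (2.2) gives $\|p\|=\rho(p)$.

*Proof of (A1).* Let $a=\sum\lambda_ja_j$ be a convex combination of elements of $U_1\cap R_\theta$, and let $s=\theta^{1/3}$. Put

$$A_j=[D(r(a_j))>\theta],\qquad p_j=r(a_j)(1-\chi_{A_j}),\qquad a'=\sum\lambda_ja_j\chi_{A_j},\qquad a''=a-a'.$$

Then $\mu(A_j)\le\theta$ and $D(p_j)\le\theta$. Operator convexity of $b\mapsto b^*b$ gives

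$$|a'|^2\le f:=\sum\lambda_j\chi_{A_j},\qquad |a''|^2\le\sum\lambda_jp_j.$$

The central element $f$ has integral at most $\theta$, so $\mu[f>s^2]\le s$. Also $a'\chi_{[f\le s^2]}\in U_s$. Thus $a'\in V(s,s)$.

The $p_j$ are finite, so $a''$ belongs to the semifinite summand, and

$$s^2D(e_s(a''))\le T(|a''|^2)\le\theta.$$

Thus $a''\in V(s,s)$. Therefore $a\in V(2s,2s)$, which proves (A1).

*Proof of (A2).* Let $q$ be a nonzero projection. Put $t=\rho(q)$, $A=[D(q)>t]$ and $q'=q(1-\chi_A)$, so that $\mu(A)\le t$ and $D(q')\le t$.

We claim that $q$ is divisible if $A$ contains no atom and $q'$ lies in the type II summand. Split $A$ into $m$ sets $A_j$ of equal measure. Split $q'$ into $m$ equivalent orthogonal projections $q'_j$ [7, Lemma 6.5.6]. The projections $q_j=q\chi_{A_j}+q_j'$ have sum $q$ and satisfy $[D(q_j)>t/m]\subset A_j$. Hence $\rho(q_j)\le t/m$. This proves the claim. Since $q'$ is finite, it also proves the last assertion of the proposition.

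In general, split $\Omega$ into its atoms and its atomless part, and then split according to the types I, II and III. Choose an abelian projection $p_0$ whose central support is the type I part. Subdivide the type I pieces so that on each of them $D(p_0)$ is bounded below by a constant $c>0$. On such a piece, every projection $p$ satisfies $D(p)\ge c$ on its central support [7, Proposition 6.4.6].

For each resulting piece $z_i$, choose $t_i>0$ smaller than its measure if it is an atom, and smaller than $c$ if it is of type I. Suppose $q\le z_i$ and $t=\rho(q)\le t_i$. Then $A$ contains no atom. In types I and III, the inequality $D(q')\le t$ forces $q'=0$. So the claim applies. ∎

### 2.3. Results used from the literature

**(M)** (Mankiewicz [8].) A bijective isometry between open balls of two real normed spaces extends to an affine isometry of the first space onto the second.

**(K)** (Kadison [6] and Dang [2]; see also [3].) Every surjective real-linear isometry $(M,\|\cdot\|_\infty)\to(N,\|\cdot\|_\infty)$ has the form (1.2) on $M$.

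**(J)** A Jordan $*$-isomorphism of von Neumann algebras is the direct sum of a $*$-isomorphism and a $*$-anti-isomorphism [6]. These extend canonically to maps of the same kind between the algebras of locally measurable operators, compatibly with spectral projections; see [1].

From now on, $M$ and $N$ carry arbitrary admissible gauges, both denoted by $\rho$. We put $X=L_0(M,\rho)$ and $Y=L_0(N,\rho)$.

**Lemma 2.3.** *Let $L$ be standard, let $0<\delta\le\infty$, and suppose that*

$$\min\{\rho(J(p)),\delta\}=\min\{\rho(p),\delta\}\qquad(p\in P(M)).\tag{2.4}$$

*Then $L$ is a real-linear bijection of $X$ onto $Y$, and $\min\{\|Lx\|,\delta\}=\min\{\|x\|,\delta\}$ for all $x\in X$.*

*Proof.* The map $L$ is a real-linear bijection of $LS(M)$ onto $LS(N)$. By (J), we can split $M$ into four central summands on each of which $|Lx|$ equals either $J(|x|)$ or $J(|x^*|)$. Now $e_s(x^*)\sim e_s(x)$, and $J$ preserves equivalence of projections. Hence $e_s(Lx)\sim J(e_s(x))$. By Lemma 2.1 and (2.4), for $t<\delta$ we have $Lx\in V(s,t)$ if and only if $x\in V(s,t)$. Both assertions follow. ∎

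## 3. Isometries close to the identity

For $a\in N$ write $\operatorname{Re}a=(a+a^*)/2$. We need a one-sided version of $V(s,t)$:

$$H(s,t)=\{a+c:\ a\in N,\ \operatorname{Re}a\le s1,\ c\in R_t\}.$$

Clearly $V(s,t)\subset H(s,t)$ and $H(s,t)+H(s',t')\subset H(s+s',t+t')$.

**Lemma 3.1.** *If $\bar\zeta y\in H(s,t)$ for each $\zeta\in\{1,-1,i,-i\}$, then $y\in V(2s,8t)$.*

*Proof.* Write $\bar\zeta y=a_\zeta+c_\zeta$ as in the definition. Put $q=\bigvee_\zeta r(c_\zeta)$ and $p=1-q$. Then $\rho(q)\le4t$ and $\bar\zeta\,pyp=pa_\zeta p$. So $pyp$ is bounded, and its real and imaginary parts lie between $-s1$ and $s1$. Thus $pyp\in U_{2s}$. Finally, $y-pyp=qy+pyq\in R_{8t}$. ∎

The next lemma says that the displacement of a $1$-Lipschitz map is almost nonincreasing in almost scalar directions.

**Lemma 3.2.** *Let $\varepsilon>0$, let $n\ge1$ be an integer, put $\lambda=16n^2\varepsilon$, and let $\zeta\in\mathbb C$ have modulus $1$. Suppose that $y,y'\in Y$ satisfy*

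$$\|y'-y-\lambda\zeta1\|\le2\varepsilon.$$

*Let $g:\{v\in Y:\|v-y\|\le2\lambda\}\to Y$ be $1$-Lipschitz, and suppose that $h(v)=g(v)-v$ satisfies $\|h(v)\|\le\varepsilon$ for all $v$ in this ball. Then*

$$\bar\zeta\,\big(h(y')-h(y)\big)\in H(4\varepsilon/n,\ 40n^2\varepsilon).$$

*Proof.* By (2.1), we can write $\bar\zeta(y'-y)=\lambda1+a+b$ with $a\in U_{2\varepsilon}$ and $b\in R_{2\varepsilon}$. Put $\sigma=\lambda/2+\varepsilon$, so that $2\varepsilon\le\sigma\le\lambda$. The element $k=(\lambda1+a)/(2\sigma)$ is an invertible contraction, and

$$\operatorname{Re}k\ge\frac{\lambda-2\varepsilon}{\lambda+2\varepsilon}\ge1-\frac1{4n^2}.$$

Write $k=u|k|$ with $u$ unitary. The unitaries $u_{1,2}=u\big(|k|\pm i(1-|k|^2)^{1/2}\big)$ satisfy $u_1+u_2=2k$. Hence

$$|1-u_1|^2+|1-u_2|^2=4(1-\operatorname{Re}k)\le n^{-2},$$

and so $\|1-u_j\|_\infty\le1/n$ for $j=1,2$.

Put $v_0=y$, $v_1=y+\zeta(\sigma u_1+b)$ and $v_2=y'$. Then

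$$\bar\zeta(v_1-v_0)=\sigma u_1+b,\qquad \bar\zeta(v_2-v_1)=\sigma u_2.$$

Both differences have $F$-norm at most $\sigma$. In particular, all three points lie in the domain of $g$.

Let $d_j=\bar\zeta(h(v_j)-h(v_{j-1}))$ for $j=1,2$. Since $g$ is $1$-Lipschitz,

$$\bar\zeta(v_j-v_{j-1})+d_j=\bar\zeta\big(g(v_j)-g(v_{j-1})\big)\in V(\sigma,\sigma).$$

Therefore $\sigma u_j+d_j\in V(\sigma,2\sigma)$. Multiplying by $u_j^*$ gives

$$u_j^*d_j\in-\sigma1+U_\sigma+R_{2\sigma}\subset H(0,2\sigma).$$

On the other hand, $\|d_j\|\le2\varepsilon$, so $(1-u_j^*)d_j\in V(2\varepsilon/n,2\varepsilon)$. Adding these two inclusions gives $d_j\in H(2\varepsilon/n,\,2\sigma+2\varepsilon)$. Now sum over $j=1,2$ and use $4\sigma+4\varepsilon\le40n^2\varepsilon$. ∎

**Standing assumption for the rest of Section 3 and for Section 4.** Fix $0<\delta\le\infty$. Let $X_\delta$ and $Y_\delta$ be the open balls of radius $\delta$ about $0$, and let

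$$\Phi:X_\delta\to Y_\delta\quad\text{be a surjective isometry with }\Phi(0)=0.$$

Then $\|\Phi(x)\|=\|x\|$, and every statement proved for $\Phi$ also applies to $\Phi^{-1}$.

**Proposition 3.3.** *Let $\varepsilon>0$ and let $n\ge1$ be an integer. If $x,b\in X$ satisfy $\rho(b)\le\varepsilon$ and $\|x\|+34n^2\varepsilon<\delta$, then*

$$\Phi(x+b)-\Phi(x)\in V(17\varepsilon/n,\ 640n^3\varepsilon).$$

*Proof.* On $Y_{\delta-\varepsilon}$ define

$$g_\pm(y)=\Phi(\Phi^{-1}(y)\pm b),\qquad h_\pm(y)=g_\pm(y)-y.$$

The maps $g_\pm$ are isometric, and $\|h_\pm(y)\|=\|b\|\le\varepsilon$.

For integers $j\ge0$ put $y_j=\Phi(x+jb)$ and $\Delta_j=y_{j+1}-y_j$. Since $\|jb\|\le\rho(b)$, we have

$$\|y_j-y_0\|\le\varepsilon\quad\text{for all }j.\tag{3.1}$$

Also $\Delta_j=h_+(y_j)=-h_-(y_{j+1})$. Put $\lambda=16n^2\varepsilon$. The closed ball of radius $2\lambda$ about any $y_j$ lies in $Y_{\delta-\varepsilon}$.

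Fix $\zeta\in\{1,-1,i,-i\}$, and put

$$v=y_0+\lambda\zeta1,\qquad v'=g_+(v),\qquad \Delta=v'-v=h_+(v)=-h_-(v').$$

Lemma 3.2, applied to $g_+$ and the pair $(y_0,v)$, gives

$$\bar\zeta(\Delta-\Delta_0)\in H(4\varepsilon/n,\,40n^2\varepsilon).$$

By (3.1), the element $v'-y_{j+1}-\lambda\zeta1=\Delta+(y_0-y_{j+1})$ has $F$-norm at most $2\varepsilon$. So Lemma 3.2 also applies to $g_-$ and the pair $(y_{j+1},v')$. It gives

$$\bar\zeta(\Delta_j-\Delta)\in H(4\varepsilon/n,\,40n^2\varepsilon).$$

Adding, we get $\bar\zeta(\Delta_j-\Delta_0)\in H(8\varepsilon/n,\,80n^2\varepsilon)$ for all four values of $\zeta$. By Lemma 3.1,

$$\Delta_j-\Delta_0\in V(16\varepsilon/n,\ 640n^2\varepsilon).$$

Using (3.1) once more, we obtain

$$n\Delta_0=(y_n-y_0)-\sum_{j=1}^{n-1}(\Delta_j-\Delta_0)\in V(17\varepsilon,\ 640n^3\varepsilon).$$

Division by $n$ does not change ranks, so the result follows. ∎

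## 4. Recovering the operator norm

**Lemma 4.1.** *Let $x,b\in X$. If $r(b)$ is divisible and $\|x\|+\rho(b)<\delta$, then*

$$\rho\big(\Phi(x+b)-\Phi(x)\big)\le\rho(b).$$

*Proof.* Put $t=\rho(b)$ and $d=\Phi(x+b)-\Phi(x)$. We may assume $t>0$. Fix an integer $n>17$. Choose $m$ so large that $\varepsilon=t/m$ satisfies

$$\|x\|+t+34n^2\varepsilon<\delta,\qquad \operatorname{conv}(U_1\cap R_{640n^3\varepsilon})\subset V(1/n,1/n).$$

The second condition can be met by (A1) for $N$.

Write $r(b)=q_1+\dots+q_m$ with $\rho(q_j)\le\varepsilon$. Put

$$x_j=x+b(q_1+\dots+q_j),\qquad d_j=\Phi(x_j)-\Phi(x_{j-1}),$$

where $x_0=x$. Then $\|x_j\|\le\|x\|+t$ and $d=\sum_jd_j$. We have $\|d_j\|=\|bq_j\|\le\varepsilon$, and Proposition 3.3 applies to $x_{j-1}$ and $bq_j$. By Lemma 2.1,

$$\rho(e_\varepsilon(d_j))\le\varepsilon,\qquad \rho(e_{17\varepsilon/n}(d_j))\le640n^3\varepsilon.$$

Multiply $d_j$ on the right by the spectral projections of $|d_j|$ for the intervals $[0,17\varepsilon/n]$, $(17\varepsilon/n,\varepsilon]$ and $(\varepsilon,\infty)$. This gives $d_j=a_j+a_j'+c_j$ with

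$$a_j\in U_{17\varepsilon/n},\qquad a'_j\in U_\varepsilon\cap R_{640n^3\varepsilon},\qquad c_j\in R_\varepsilon.$$

Thus $\sum a_j\in U_{17t/n}$ and $\sum c_j\in R_t$. By the choice of $m$,

$$\sum_ja'_j=t\cdot\frac1m\sum_j\frac{a'_j}{\varepsilon}\in V(t/n,1/n).$$

Hence $d\in V(18t/n,\ t+1/n)$ for every $n>17$. By Lemma 2.1, $\rho(e_s(d))\le t$ for every $s>0$. Letting $s\downarrow0$ gives $\rho(d)\le t$. ∎

A sum of $m$ elements of $V(t,t)$ generally lies only in $V(mt,mt)$. The next lemma gives a condition under which the ranks do not accumulate.

**Lemma 4.2.** *Let $z\in N$ be a central projection and let $t>0$. Let $K$ be the set of those $y\in zY$ such that*

$$\|y+c\|\le t\quad\text{for every }c\in zY\text{ with }\rho(c)\le t.$$

*Then every sum of $m$ elements of $K$ belongs to $V(mt,t)$.*

*Proof.* Replacing $N$ by $zN$, we may assume $z=1$. Let $y\in K$ and $e=e_t(y)$. We claim that for every projection $q$,

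$$\rho(q)\le t\ \Longrightarrow\ \rho(e\vee q)\le t.\tag{4.1}$$

Put $q'=e\vee q-e$, so that $q'\precsim q$. Put $f=l(ye)$, so that $f\sim e$. We first find a projection $q''$ with

$$q''\le q',\qquad q''\precsim1-f,\qquad e\vee q\precsim e+q''.\tag{4.2}$$

By the comparison theorem, $N$ is the sum of two central summands, with $q'\precsim1-f$ on the first and $1-f\precsim q'$ on the second. On the first summand take $q''=q'$. On the second take $q''\le q'$ equivalent to $1-f$; there we have $e+q''\sim f+(1-f)=1$. This proves (4.2).

Choose a partial isometry $v$ with $v^*v=q''$ and $vv^*\le1-f$, and put $c=(2tv-y)q''$. Then $\rho(c)\le\rho(q'')\le t$, so $\|y+c\|\le t$. Hence the element

$$y'=(y+c)(e+q'')=ye+2tv$$

also satisfies $\|y'\|\le t$. Its two summands have orthogonal left supports and orthogonal right supports. Therefore $|y'|=|y|e+2tq''$, and so $e_t(y')=e+q''$. It follows that $\rho(e+q'')\le t$. Together with (4.2), this proves (4.1).

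Now let $y_1,\dots,y_m\in K$. Apply (4.1) repeatedly, starting from $q=0$. This shows that $p=\bigvee_je_t(y_j)$ satisfies $\rho(p)\le t$. Since $y_j(1-p)\in U_t$ for each $j$,

$$\sum_jy_j=\sum_jy_j(1-p)+\Big(\sum_jy_j\Big)p\in U_{mt}+R_t.\qquad∎$$

**Lemma 4.3.** *If $x\in X$, $a\in M$ and $\|x\|+\|a\|_\infty<\delta$, then $\Phi(x+a)-\Phi(x)\in N$ and*

$$\|\Phi(x+a)-\Phi(x)\|_\infty\le\|a\|_\infty.$$

*Proof.* Put $s=\|a\|_\infty$ and $d=\Phi(x+a)-\Phi(x)$. We may assume $s>0$. Fix $z_i$ and $t_i$ as in (A2) for $N$, and let $m$ be so large that $t=s/m\le t_i$. Put

$$x_j=x+\frac jm\,a\quad(0\le j\le m),\qquad d_j=\Phi(x_j)-\Phi(x_{j-1})\quad(1\le j\le m).$$

Let $c\in z_iY$ satisfy $\rho(c)\le t$. Then $r(c)$ is divisible, and

$$\|\Phi(x_{j-1})\|+\rho(c)\le\|x\|+jt<\delta.$$

By Lemma 4.1 applied to $\Phi^{-1}$, there is $b\in X$ with $\rho(b)\le t$ and $\Phi(x_{j-1})-c=\Phi(x_{j-1}+b)$. Since $a/m\in U_t$ and $b\in R_t$,

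$$\|d_j+c\|=\|\Phi(x_j)-\Phi(x_{j-1}+b)\|=\|a/m-b\|\le t.$$

Multiplying by $z_i$ gives $\|z_id_j+c\|\le t$. As $c$ was arbitrary, Lemma 4.2 applies to $z_id_1,\dots,z_id_m$. It yields

$$z_id\in V(s,\ s/m).$$

Letting $m\to\infty$ and using Lemma 2.1, we get $e_s(z_id)=0$. This holds for every $i$, so $e_s(d)=0$. That is, $d\in U_s$. ∎

## 5. Proofs of the main theorems

**Theorem 5.1.** *Let $M$ and $N$ carry admissible gauges, and let $0<\delta\le\infty$. Every surjective isometry $\Phi:X_\delta\to Y_\delta$ with $\Phi(0)=0$ is the restriction of a standard map satisfying (2.4).*

*Proof.* The set $W=M\cap X_\delta$ is open in operator norm. It is star-shaped about $0$, so it is connected in that topology.

Let $a\in W$, and choose $s>0$ with $\|a\|+3s<\delta$. Lemma 4.3, applied to $\Phi$ and to $\Phi^{-1}$, shows that

$$b\mapsto\Phi(a+b)-\Phi(a)$$

maps the open operator-norm ball of radius $s$ in $M$ onto the corresponding ball in $N$, isometrically for the operator norms. By (M), this map is the restriction of a surjective real-linear isometry $L_a:M\to N$.

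Thus $\Phi|_W$ agrees, near each point, with a real-affine map $M\to Y$. Two affine maps that agree on a nonempty open set are equal. Since $W$ is connected, $\Phi$ agrees on all of $W$ with the map $L=L_0$. By (K) and (J), $L$ extends to a standard map.

If $p\in P(M)$ and $0<s<\delta$, then $sp\in W$ and $L(sp)=swJ(p)$. By (2.2),

$$\min\{s,\rho(p)\}=\|sp\|=\|swJ(p)\|=\min\{s,\rho(J(p))\}.$$

Letting $s\uparrow\delta$ gives (2.4). By Lemma 2.3, $L:X\to Y$ is continuous for the $F$-norms. Since $W$ is dense in $X_\delta$, we conclude that $\Phi=L$ on $X_\delta$. ∎

By Proposition 2.2, Theorem 5.1 applies to $X=LS(M)$ and $Y=LS(N)$, with $\rho(p)=\|p\|$.

**Proof of Theorem A.** Apply Theorem 5.1 with $\delta=\infty$ to $\Phi-\Phi(0)$. The converse is Lemma 2.3. ∎

**Proof of Theorem B.** Let $\Phi$ be a local isometry and let $x_0\in O$. For small $\delta>0$, the map $x\mapsto\Phi(x_0+x)-\Phi(x_0)$ is an isometry of $X_\delta$ onto $Y_\delta$. By Theorem 5.1, $\Phi$ agrees near $x_0$ with a translate of a standard map satisfying (2.4).

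Neighbourhoods of $0$ in $X$ are absorbing, so two real-affine maps that agree on a nonempty open subset of $X$ are equal. Since $O$ is connected, all the local extensions coincide, and the extension is unique. Conversely, if (2.4) holds, Lemma 2.3 shows that $y_0+L$ maps every open ball of radius at most $\delta/2$ isometrically onto an open ball.

For the last assertion, it suffices by Lemma 2.3 to prove $\rho\circ J=\rho$. By (J), the algebra $N$ satisfies the same structural hypothesis as $M$.

Suppose the centres are atomless and there are no type I summands. Then all projections are divisible, by Proposition 2.2. Write $p=p_1+\dots+p_m$ with $\rho(p_j)\le\rho(p)/m<\delta$. Then

$$\rho(J(p))\le\sum_j\rho(J(p_j))=\sum_j\rho(p_j)\le\rho(p).$$

The same argument for $J^{-1}$ gives equality.

For factors, $\rho=\min\{D,1\}$. In type III this equals $1$ on every nonzero projection. In type II, $D_N\circ J$ is a constant multiple of $D_M$. Applying (2.4) to a sufficiently small nonzero projection shows that the constant is $1$. ∎

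**Proof of Theorem C.** For $x,y\in X$ put $x\oplus y=\Phi^{-1}(\Phi(x)+\Phi(y))$. For fixed $x$, the map $y\mapsto x\oplus y$ is a surjective isometry of $X$ sending $0$ to $x$. By Theorem A,

$$x\oplus y=x+y+K_xy,$$

where $\mathrm{id}+K_x$ is an isometric standard map. In particular, $K_x$ is real linear and continuous, and $\|K_xa\|_\infty\le2\|a\|_\infty$ for all $a\in M$.

Commutativity of $\oplus$ gives $K_xy=K_yx$. Hence, for $a\in M$ and every integer $k\ge1$,

$$kK_xa=K_a(kx)=K_{kx}a\in U_{2\|a\|_\infty}.$$

So $K_xa=0$. Since $M$ is dense, $K_x=0$. Thus $x\oplus y=x+y$. ∎

**Remark 5.2.** A faithful normal semifinite trace $\tau$ is an admissible gauge, and $L_0(M,\tau)=S(M,\tau)$.

To check (A1), let $a\in\operatorname{conv}(U_1\cap R_\theta)$. Then $\tau(|a|^2)\le\theta$, so $a\in V(\theta^{1/3},\theta^{1/3})$.

To check (A2), write $M$ as a direct sum of type I factors and an algebra without minimal projections. In the latter algebra, every projection of finite trace is divisible. On each type I factor, take $t_i$ smaller than the trace of a minimal projection.

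Consequently, Theorems A and C and the characterization in Theorem B hold for $S(M,\tau)$ with the Ky Fan $F$-norm. In the conditions on projections, $\|p\|$ and $\|J(p)\|$ are replaced by their traces.

## 6. Complements

The condition $\|J(p)\|=\|p\|$ in Theorem A can be made explicit when the centre is atomless. Use $J$ to transport $(\mu_N,D_N)$ to a pair $(\mu',D')$ on $M$, and let $\rho'$ be its gauge. The condition then reads $\rho=\rho'$. For algebras of a single type, this is analysed in [5, Theorems 1.3 and 1.4]. An adaptation of the argument there covers every mixture of types.

**Proposition 6.1.** *Suppose that $M$ has atomless centre, and put $\alpha=\rho(1)$. Then $\rho=\rho'$ if and only if $\mu=\mu'$, $\rho'(1)=\alpha$, and $\min\{D(p),\alpha\}=\min\{D'(p),\alpha\}$ for every projection $p$.*

*Proof.* Suppose the three conditions hold. By (2.3), for $t<\alpha$ we have $\rho(p)\le t$ if and only if $\rho'(p)\le t$. Both gauges are bounded by $\alpha$, so they are equal.

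Conversely, suppose $\rho=\rho'$. Partition $\Omega$ into countably many sets $A$ on each of which

$$\min\{D(1),D'(1)\}\ge\max\{\mu(A),\mu'(A)\}.$$

For measurable $E\subset A$, (2.3) gives $\mu(E)=\rho(\chi_E)=\rho'(\chi_E)=\mu'(E)$. Hence $\mu=\mu'$.

Suppose the third condition fails for some $p$. After interchanging $D$ and $D'$ if necessary, there are $t\in(0,\alpha)$ and a set $E$ with $0<\mu(E)\le t$ on which $D'(p)\le t<D(p)$. Since $t<\alpha$, we have $\mu[D(1)>t]>t$. Choose $F\subset[D(1)>t]\setminus E$ with $t-\mu(E)<\mu(F)\le t$, and put $q=p\chi_E+\chi_F$. Then $[D(q)>t]=E\cup F$, while $[D'(q)>t]\subset F$. So $\rho'(q)\le t<\rho(q)$, a contradiction. ∎

Two examples show the limits of the main theorems.

1. *Surjectivity cannot be omitted from Theorem A.* Take $M=\mathbb C$ and $N=\mathbb C^2$, with uniform measures and $D(1)\equiv1/3$. Both $F$-norms equal $\min\{\|\cdot\|_\infty,1/3\}$. The map $x\mapsto(x,|x|)$ is an isometry that is not affine.

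2. *The extension in Theorem B need not preserve large distances in general.* On $\mathbb C$, the choices $D(1)=1$ and $D(1)=1/2$ give the $F$-norms $\min\{|x|,1\}$ and $\min\{|x|,1/2\}$. The identity map between these spaces is a local isometry but not an isometry.
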